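\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trf}{trf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zpi}{\Z\langle\bar\pi\rangle}

\begin{document}
\title[The Klein--Naef formula]{A chain level proof\\ of\\ the Klein--Naef formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely dominated Poincar\'e duality space. Klein and Naef proved
that the transfer of the obstruction to Poincar\'e embedding the diagonal of $M$
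is the reduced Hattori--Stallings trace of the finiteness obstruction of $M$.
We deduce their formula from one cap product computation in the chain complex of
the universal cover.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Poincar\'e spaces}
The diagonal of a closed smooth manifold has a tubular neighborhood, and its
self-intersection number is the Euler characteristic. For a Poincar\'e duality
space $M$ of dimension $d$, the second statement remains true and the first
becomes a question. One asks for a \emph{Poincar\'e embedding} of the diagonal
$\Delta\colon M\to M\times M$. This is a homotopy equivalence
\begin{equation}\label{eqn:embedding}
M\times M\simeq D(\xi)\cup_{S(\xi)} W
\end{equation}
carrying $\Delta$ to the inclusion of $M$ in the mapping cylinder $D(\xi)$ of a
$(d-1)$-spherical fibration $\xi\colon S(\xi)\to M$, such that the fundamental
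class of $M\times M$ makes $(W,S(\xi))$ a Poincar\'e pair.

Klein \cite{Klein_diagonals} found an obstruction to such an embedding, and
Klein and Naef \cite{KN} related it to Wall's finiteness obstruction. The
purpose of this note is to give a simpler proof of their theorem.

Throughout, $M$ is a connected, finitely dominated Poincar\'e duality space of
any dimension $d$, with fundamental group $\pi$ and orientation character
$\omega\colon\pi\to\{\pm1\}$. We give $\Lambda=\Z[\pi]$ the anti-involution
determined by $g^*=\omega(g)g^{-1}$.

\subsection{The Reidemeister characteristic}
Write $\Zpi$ for the free abelian group on the conjugacy classes of $\pi$, and
$[\lambda]\in\Zpi$ for the image of $\lambda\in\Lambda$. An endomorphism $f$ of
a finitely generated projective left $\Lambda$-module is a finite sum
$f(x)=\sum_j\phi_j(x)b_j$, where the $\phi_j$ are linear forms. Its
\emph{Hattori--Stallings trace} \cite{Hattori}, \cite{Stallings} is
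\begin{equation}\label{eqn:trace}
\tr(f)=\sum_j[\phi_j(b_j)]\in\Zpi\, .
\end{equation}
For a self-map $f$ of a bounded complex of such modules, put
$L(f)=\sum_k(-1)^k\tr(f_k)$. Since $\tr(fg)=\tr(gf)$, chain homotopic maps have
the same value of $L$.

As $M$ is finitely dominated, the chain complex of its universal cover
$\tilde M$ is equivalent to a bounded complex $P$ of finitely generated
projectives. The finiteness obstruction \cite{Wall_finiteness} is
$\sum_k(-1)^k[P_k]\in K_0(\Lambda)$, and its trace
\[
r(M)=L(\id_P)\in\Zpi
\]
is the \emph{Reidemeister characteristic}.

\subsection{The diagonal obstruction}
Let $Q_d(\pi)$ be the group of coinvariants of the involution
\[
\overline{[\lambda]}=(-1)^d[\lambda^*]
\]
of $\Zpi$, and let $\sigma\colon Q_d(\pi)\to\Zpi$ be the transfer,
$\sigma(\alpha)=\alpha+\bar\alpha$. A tilde on any of $r(M)$, $Q_d(\pi)$ or
$\sigma$ means that we factor out the subgroup generated by the trivial
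conjugacy class $[1]$. Klein's obstruction is an element
$\mu_M\in\tilde Q_d(\pi)$, whose definition is recalled in \S\ref{sec:hopf}.
By \cite[thm.~A]{Klein_diagonals} it is zero if $\Delta$ has a Poincar\'e
embedding, and the converse holds for $d\ge4$.

\begin{bigthm}[{Klein--Naef \cite[thms.~A, B]{KN}}]\label{bigthm:main}
Every connected, finitely dominated Poincar\'e duality space $M$ satisfies
\[
\tilde r(M)=\tilde\sigma(\mu_M)\, .
\]
Consequently $\tilde r(M)=0$ whenever $\Delta$ has a Poincar\'e embedding.
\end{bigthm}

\begin{rem}
In \cite{KN} the involution is written without $\omega$, which makes no
difference when $M$ is orientable. In general the factor $\omega$ is needed
for $Q_d(\pi)$ to be the stable homotopy group in which the obstruction is
defined, and for $\sigma$ to be the geometric transfer used in
\cite[\S\S5--6]{KN}. We check this in \S\ref{subsec:degree}.
\end{rem}

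\subsection{Relation to earlier work}
We start where Klein and Naef do. The obstruction is a Hopf invariant, so its
transfer is by construction a self-intersection term minus an Euler term, as in
Wall's formula for immersions \cite[thm.~5.2]{Wall_surgery}. The work lies in
evaluating the two terms.

For this, \cite{KN} models $M$ as the classifying space of a topological group,
and uses the dualizing spectrum, the norm equivalence, the free loop space and a
Yoneda argument. The outcome is a stable homotopy version of $r(M)$, whose
agreement with the Hattori--Stallings trace is a further input. For closed
manifolds, Naef and Safronov \cite[\S4.3]{NS} refine the last assertion of
Theorem~\ref{bigthm:main} using parametrized spectra.

Both terms, however, are detected by ordinary cohomology in the top degree, and
there they can be computed by hand. The Euler term disappears after reduction
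because the diagonal of a wedge has no cross terms. The self-intersection term
is the cup square of a cocycle $U$. The values of $U$ are the coefficients of a
chain map $f\colon P\to P$, in such a way that the cup square is $L(f)$, and
Poincar\'e duality gives $f\simeq\id$. Thus formula \eqref{eqn:trace} appears
directly, and no comparison of traces is needed. Stable homotopy enters only
through the definition of $\mu_M$.

This computation is a group ring version of the classical one for the diagonal
class \cite[\S11]{MS}. For manifolds, twisted diagonal classes and generalized
Lefschetz numbers were studied by Fadell and Husseini \cite{FH},
\cite{Husseini}. The view of a trace as a composite of duality maps is that of
Dold and Puppe \cite{DP}, extended to noncommutative rings by Ponto
\cite{Ponto}. We handle duality on chains as in Ranicki \cite{Ranicki}.

\begin{rem}
A proof of the Bass trace conjecture for all complex group rings has been
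announced in \cite{OpenAI}. Together with \cite[lem.~4.1]{Linnell} it would give
$\tilde r(M)=0$ for every $M$, and Theorem~\ref{bigthm:main} would then say that
$\tilde\sigma(\mu_M)$ always vanishes. We do not use these results.
\end{rem}

\begin{out}
In \S\ref{sec:prelim} we fix conventions and recall the umkehr map. The main
computation is in \S\ref{sec:self}. The definition of $\mu_M$ is recalled in
\S\ref{sec:hopf}, and Theorem~\ref{bigthm:main} is deduced in
\S\ref{sec:proof}.
\end{out}

\section{Preliminaries}\label{sec:prelim}

\subsection{Chains}
Spaces are taken to be CW complexes. Put $N=M\times M$ and
$\Gamma=\pi\times\pi$, and regard $\pi$ as the diagonal subgroup of $\Gamma$.
Then $N$ is a Poincar\'e space of dimension $2d$, with fundamental class
$[N]=[M]\times[M]$ and orientation character $\omega(g,h)=\omega(g)\omega(h)$.

If $C$ is a complex of left modules over $\pi$ or $\Gamma$, then $C^t$ denotes
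$C$ with the right action $x\cdot g=\omega(g)g^{-1}x$. For a $\Gamma$-module $B$
we write
\[
H^t_*(N;B)=H_*(C_*(\tilde N)^t\otimes_\Gamma B)\, ,
\]
so that duality reads $H^q(N;B)\cong H^t_{2d-q}(N;B)$. Tensor products of chains
and of maps obey the Koszul sign rule. If $\psi$ is a chain diagonal, the
products are $V\cup V'=(V\otimes V')\psi$ and $V\cap z=(1\otimes V)\psi z$. On
homology they satisfy $(V\cup V')\cap z=V\cap(V'\cap z)$.

\subsection{Diagonal classes}
Let $A$ be $\Lambda$ with the $\Gamma$-action
\[
(g,h)\cdot\lambda=g\lambda h^*\, .
\]
The subgroup $\pi$ acts on $1\in A$ through $\omega$, and $A$ is induced from
the $\pi$-module $\Z^\omega=\Z\cdot1$. If $z\in C_d(\tilde M)$ lifts a
fundamental cycle of $M$, then $\Delta(z)\otimes1$ is a cycle. We denote its
class by $\Delta_*[M]\in H^t_d(N;A)$.

\begin{defn}
A \emph{diagonal class} is an element $U\in H^d(N;A)$ such that
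$U\cap[N]=\pm\Delta_*[M]$.
\end{defn}

Let $\tau$ be the involution
$\lambda\otimes\lambda'\mapsto(-1)^d\lambda'\otimes\lambda$ of $A\otimes A$.

\begin{lem}\label{lem:kappa}
The rule $\lambda\otimes\lambda'\mapsto[\lambda^*\lambda']$ defines an
isomorphism
\[
H^t_0(N;A\otimes A)\cong\Zpi\, ,
\]
under which $\tau$ corresponds to $\alpha\mapsto\bar\alpha$.
\end{lem}

\begin{proof}
The left side is $A\otimes A$ modulo the relations $\omega(\gamma)\gamma x=x$
for $\gamma\in\Gamma$. The relations with $\gamma=(g,1)$ give
$\Lambda^t\otimes_\Lambda\Lambda$, which
$\lambda\otimes\lambda'\mapsto\lambda^*\lambda'$ identifies with $\Lambda$.
Those with $\gamma=(1,h)$ then read $h\lambda h^{-1}=\lambda$. The last
assertion holds because $\lambda'^*\lambda=(\lambda^*\lambda')^*$.
\end{proof}

From now on we treat this isomorphism as an identification.

\subsection{The umkehr map}
Let $\nu_M$ and $\nu_N$ be the Spivak normal fibrations, in virtual dimensions
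$-d$ and $-2d$. As in \cite{Klein_diagonals}, choose a $(d-1)$-spherical
fibration $\xi$ over $M$ stably inverse to $\nu_M$. Then
$\Delta^*\nu_N+\xi=\nu_M$.

The pullback of $\tilde N$ along $\Delta$ is $\hat M=\Gamma\times_\pi\tilde M$.
It is a disjoint union of copies of $\tilde M$, one for each coset $(g,1)\pi$.
So the Thom space of $\xi$ over $\hat M$ is a wedge
\[
Y:=\hat M^\xi=\bigvee_{g\in\pi}T_g\, .
\]
By the Thom isomorphism, the reduced homology of $Y$ vanishes below degree $d$
and $\tilde H_d(Y)=A$, with $g$ generating $\tilde H_d(T_g)$. Let
$u\in\tilde H^d_\Gamma(Y;A)$ be the tautological class. Equivalently, $u$ is the
Thom class of $\xi$ with its coefficients extended along $\Z^\omega\subset A$.

The Spivak collapse maps, followed by diagonals, give stable maps
\begin{align*}
\theta_N\colon S^0&\to N^{\nu_N}\to\tilde N^{\nu_N}\wedge_\Gamma\tilde N_+\, ,\\
\theta_M\colon S^0&\to M^{\nu_M}\to\hat M^{\Delta^*\nu_N}\wedge_\Gamma Y\, .
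\end{align*}
These are equivariant Spanier--Whitehead dualities (see
\cite[\S\S3--4]{Ranicki}, and \cite{Klein_dualizing} for finitely dominated
spaces). The \emph{umkehr map} $\Delta_!\colon\tilde N_+\to Y$ is the stable
$\Gamma$-map dual to the map
$\hat\Delta\colon\hat M^{\Delta^*\nu_N}\to\tilde N^{\nu_N}$ induced by $\Delta$.
In other words, it is defined by
\begin{equation}\label{eqn:umkehr}
(1\wedge\Delta_!)\circ\theta_N\simeq(\hat\Delta\wedge1)\circ\theta_M\, .
\end{equation}
We need just one property of it.

\begin{lem}\label{lem:umkehr}
The class $\Delta_!^*u\in H^d(N;A)$ is a diagonal class.
\end{lem}

\begin{proof}
Take the Hurewicz image of each side of \eqref{eqn:umkehr}, form its slant
product with $u$, and apply the Thom isomorphism of $\nu_N$ to land in
$H^t_d(N;A)$. Recall that the Thom isomorphism takes the class of a Spivak
collapse to the fundamental class. The left side therefore gives
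$\pm(\Delta_!^*u)\cap[N]$. On the right, the class of $S^0\to M^{\nu_M}$ is
capped with the Thom classes of $\xi$ and of $\Delta^*\nu_N$, and is then pushed
forward along $\Delta$ and $\Z^\omega\subset A$. The product of these two Thom
classes is a Thom class of $\nu_M$, so the result is $\pm\Delta_*[M]$.
\end{proof}

\section{Self-intersection}\label{sec:self}

\begin{prop}\label{prop:square}
If $U$ is a diagonal class, then $(U\cup U)\cap[N]=r(M)$.
\end{prop}

\begin{proof}
Changing the sign of $U$ if necessary, assume $U\cap[N]=\Delta_*[M]$. Use $P$
for the chains of $\tilde M$ and $P\otimes P$ for those of $\tilde N$, and
represent $U$ by a $\Gamma$-linear cocycle $U\colon P\otimes P\to A$, zero
outside degree $d$. The groups $H^t_*(N;A)$ are computed by
\begin{equation}\label{eqn:complex}
(P\otimes P)^t\otimes_\Gamma A\cong P^t\otimes_\Lambda P\, ,\qquad
(x\otimes y)\otimes\lambda\mapsto x\otimes\lambda y\, .
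\end{equation}
Apply the chain diagonal of $M$ to a fundamental cycle. The result is a
$d$-cycle $\delta\in P^t\otimes_\Lambda P$ representing $\Delta_*[M]$. Since the
chain diagonal is cocommutative up to equivariant homotopy, $\delta$ is
homologous to its transpose $\delta'$. Write these as finite sums of
homogeneous terms:
\[
\delta=\sum_i a_i\otimes b_i\, ,\qquad
\delta'=\sum_j(-1)^{|a_j||b_j|}\,b_j\otimes a_j\, .
\]
Define $f\colon P\to P$ by
\begin{equation}\label{eqn:f}
f(x)=(-1)^{d+d|x|}\sum_jU(x\otimes a_j)\,b_j\, .
\end{equation}
This is $(-1)^d$ times the composite
\[
P\xrightarrow{\,1\otimes\delta\,}P\otimes P^t\otimes_\Lambda P
\xrightarrow{\,U\otimes1\,}\Lambda\otimes_\Lambda P=P\, ,
\]
so it is a $\Lambda$-linear chain map of degree zero. We show that $f$ is
homotopic to the identity, and then that $(U\cup U)\cap[N]=L(f)$.

\medskip
\noindent\emph{Step 1.}
The chain diagonal of $N$ takes a fundamental cycle to $\delta\otimes\delta$
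with its middle factors exchanged. Replacing the second $\delta$ by $\delta'$
gives the homologous cycle
\[
\sum_{i,j}(-1)^{(|a_j|+|b_i|)|b_j|}\,(a_i\otimes b_j)\otimes(b_i\otimes a_j)\, .
\]
Apply $1\otimes U$. Only the terms with $|b_i|+|a_j|=d$ survive. For these,
$|b_i|=|b_j|$, and moving $U$ past $a_i\otimes b_j$ costs $(-1)^d$. By
\eqref{eqn:complex}, the class $U\cap[N]$ is thus represented by
\begin{equation}\label{eqn:cap}
\sum_{i,j}(-1)^{d+d|b_i|}\,a_i\otimes U(b_i\otimes a_j)\,b_j
=(1\otimes f)\delta\, .
\end{equation}
Hence $(1\otimes f)\delta$ is homologous to $\delta$. Now the map
\[
\hom_\Lambda(P,B)\to P^t\otimes_\Lambda B\, ,\qquad
\phi\mapsto(1\otimes\phi)\delta\, ,
\]
is cap product with $[M]$. It is a homology isomorphism for every module $B$ by
Poincar\'e duality, and so for every bounded complex $B$ by the five lemma.
Taking $B=P$, we conclude that $f\simeq\id_P$.

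\medskip
\noindent\emph{Step 2.}
We have $(U\cup U)\cap[N]=U\cap\Delta_*[M]$. If we represent $\Delta_*[M]$ by
$\delta'$, this is the class of $\ell\otimes1\in A\otimes A$, where
\[
\ell=\sum_j(-1)^{|a_j||b_j|}\,U(b_j\otimes a_j)\, .
\]
By graded commutativity $U\cup U$ is fixed by $\tau$, so we may replace
$\ell\otimes1$ by $(-1)^d\,1\otimes\ell$. Lemma~\ref{lem:kappa} then gives
\[
(U\cup U)\cap[N]=(-1)^d[\ell]\, .
\]
On the other hand, \eqref{eqn:f} is already in the form required by
\eqref{eqn:trace}. As $|a_j||b_j|\equiv|b_j|+d|b_j|$ modulo $2$,
\[
L(f)=\sum_j(-1)^{|b_j|+d+d|b_j|}\,[U(b_j\otimes a_j)]=(-1)^d[\ell]\, .
\]
Therefore $(U\cup U)\cap[N]=L(f)=L(\id_P)=r(M)$.
\end{proof}

\begin{rem}
In \cite[\S2]{KN} the umkehr map is presented as the evaluation map of Atiyah
duality for $M$, twisted by the tangent fibration. Lemma~\ref{lem:umkehr} can be
read off from that description too. On chains, after the Thom isomorphism, the
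coevaluation is $\delta$ and the evaluation is $U=\Delta_!^*u$, up to sign. The
triangle identity of the duality says that $f\simeq\pm\id_P$. So $U$ is a
diagonal class by \eqref{eqn:cap}, which is valid for any cocycle.
\end{rem}

\section{Hopf invariants}\label{sec:hopf}

\subsection{The obstruction group}\label{subsec:degree}
Write $\{X,E\}_\Gamma$ for the group of stable $\Gamma$-homotopy classes of maps
of based $\Gamma$-spaces. Suppose the reduced homology of $E$ vanishes below
degree $2d$. Pulling back the tautological class of $E$ and capping with $[N]$
defines a homomorphism
\[
\deg\colon\{\tilde N_+,E\}_\Gamma\to H^{2d}(N;\tilde H_{2d}(E))
\cong H^t_0(N;\tilde H_{2d}(E))\, ,
\]
natural for stable $\Gamma$-maps in $E$. It is an isomorphism by obstruction
theory, since $N$ has no cohomology above degree $2d$ with any local
coefficients.

We apply this to $Y\wedge Y$ and to the quadratic construction
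$D_2(Y)=(Y\wedge Y)_{h\Z_2}$. The class $u\times u$ identifies
$\tilde H_{2d}(Y\wedge Y)$ with $A\otimes A$, and the interchange of factors
induces $\tau$. Hence $\tilde H_{2d}(D_2(Y))$ is the group of coinvariants of
$\tau$, and the stable transfer $\trf\colon D_2(Y)\to Y\wedge Y$ induces
$1+\tau$. By Lemma~\ref{lem:kappa}, the degree gives isomorphisms
\[
\{\tilde N_+,Y\wedge Y\}_\Gamma\cong\Zpi\, ,\qquad
\{\tilde N_+,D_2(Y)\}_\Gamma\cong Q_d(\pi)\, ,
\]
under which composition with $\trf$ becomes $\sigma$.

\subsection{The obstruction $\mu_M$}
A stable $\Gamma$-map $F\colon X\to Y$ of based free $\Gamma$-complexes has a
\emph{Hopf invariant} $H(F)\in\{X,D_2(Y)\}_\Gamma$. It is defined as a
$\Z_2$-equivariant refinement of the failure of $F$ to commute with the reduced
diagonals $\Delta_X$ and $\Delta_Y$. Forgetting the $\Z_2$-action in the
definition gives
\begin{equation}\label{eqn:hopf}
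\trf\circ H(F)=(F\wedge F)\circ\Delta_X-\Delta_Y\circ F\, ;
\end{equation}
see \cite{CR}, or \cite{Klein_Hopf} for a short account. Klein's obstruction
$\mu_M$ is the image in $\tilde Q_d(\pi)$ of $\deg H(\Delta_!)$
(\cite{Klein_diagonals}, \cite[\S5.1]{KN}).

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{bigthm:main}]
Put $U=\Delta_!^*u$. Taking degrees in \eqref{eqn:hopf} with $F=\Delta_!$ gives
\[
\sigma(\deg H(\Delta_!))=(U\cup U)\cap[N]-\deg(\Delta_Y\circ\Delta_!)\, .
\]
The first term on the right is $r(M)$, by Lemma~\ref{lem:umkehr} and
Proposition~\ref{prop:square}.

As for the second, $\Delta_Y$ takes values in the $\Gamma$-subspace
$\bigvee_g T_g\wedge T_g$ of $Y\wedge Y$. The lowest reduced homology group of
this subspace is in degree $2d$ and is spanned by the elements $g\otimes g$.
Since $[g^*g]=\pm[1]$, naturality of the degree shows that
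$\deg(\Delta_Y\circ\Delta_!)$ is a multiple of $[1]$.

Reducing modulo $[1]$, we obtain $\tilde\sigma(\mu_M)=\tilde r(M)$. If $\Delta$
has a Poincar\'e embedding, then $\mu_M=0$ by \cite[thm.~A]{Klein_diagonals},
and so $\tilde r(M)=0$.
\end{proof}

\begin{rem}
The last assertion can also be proved without $\mu_M$ or stable maps. Given an
embedding \eqref{eqn:embedding}, the five lemma shows that the image of $[N]$
induces duality for $(D(\xi),S(\xi))$. Its cap product with the Thom class is
then a fundamental class of $M$. By uniqueness of fundamental classes, $\xi$ has
orientation character $\omega$ and this cap product is $\pm[M]$. Form $Y$ using
this $\xi$. Collapsing the preimage of $W$ gives an unstable $\Gamma$-map
$c\colon\tilde N_+\to Y$, and $c^*u$ is a diagonal class. By
Proposition~\ref{prop:square}, $r(M)=c^*(u\cup u)\cap[N]$. This is a multiple of
$[1]$, because $u\cup u$ comes from a class with coefficients in the span of the
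elements $g\otimes g$.
\end{rem}

\end{document}
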